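\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{counterexample}[equation]{Counterexample}
\newtheorem*{thrm}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\Pb}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\D}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
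\newcommand{\si}{\sigma}
\newcommand{\sing}{\operatorname{sing}}

\begin{document}

\title{Random measure classes,\\ infinite samples and the white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonatomic random measure class with independent fragments is an unordered infinite sample of its own pieces. Its distribution is determined by its polar sets. If it is stationary, it can be produced locally from the white noise. Examples are the Liouville measure, the pivotal measure of percolation and the Brownian web. In particular, a Liouville measure can be coupled to have the same null sets as the sum of two independent ones.
\end{abstract}

\section*{Introduction}

Many continuum models carry a random singular measure: the Liouville measure of the Gaussian free field, the pivotal measure of critical percolation,  the time spent along the trajectories of the Brownian web, the growth of Brownian running minima. The values of these measures on disjoint regions are dependent. They must be, since a nonatomic random measure with independent values is nonrandom (Kingman \cite{Ki}). It is the \emph{measure class}, that is, the family of null sets, that splits into independent fragments.

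Measure classes do not form a standard Borel space. Tsirelson \cite{Ts06} defined distribution and independence for such objects by means of couplings, and settled the case of discrete measures: a random dense countable set that is stationary and has independent fragments is an unordered infinite uniform sample. He pointed to classes of nonatomic singular measures as a further case \cite[Remark 9.10]{Ts06}. We know of no general result about them. Uniqueness cannot be expected, since the dimension of the measure may vary. The rest of the picture survives, in every dimension (see Theorems \ref{main}, \ref{polar} and \ref{white}).

\begin{thrm}
Let $\mu$ be a nonatomic random measure whose class satisfies the independence condition.

(a) Let $\mu$ be equivalent to a sum of random measures $\rho_1,\rho_2,\dots$, dependent in an arbitrary way. Then the class of $\mu$ is distributed like the class of a sum of \emph{independent} measures, infinitely many of them distributed like each $\rho_t$. In particular, every Borel property of the class has probability $0$ or $1$.

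(b) Call a Borel set of measures polar if, almost surely, $\mu$ is singular to all its members. Among nonatomic classes satisfying the independence condition, the distribution of the class is determined by its polar sets.

(c) If $\mu$ lives on $\R^d$ and its class is stationary, then this class is distributed like a stationary local measure class over the white noise on $\R^d$.
\end{thrm}

Here are three consequences.

A Gaussian free field can be coupled with two independent ones so that its Liouville measure has the same null sets as the sum of theirs, although the two summands are mutually singular (Example \ref{liouville}).

The Brownian web, whose trajectories never cross, can be coupled with a dense family of independent Brownian paths so that every path of either family runs along paths of the other at almost all times (Example \ref{web}).

The class of the pivotal measure of percolation is defined over a black noise \cite{SS}. Nevertheless, an identically distributed class can be obtained locally and equivariantly from the planar white noise (Example \ref{pivotal}).

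The closest work after \cite{Ts06} is that of Vidmar and Warren \cite{VW}. They construct a continuum of stationary local random countable sets over the white noise; by \cite{Ts06} these are all identically distributed. For nonatomic classes, (c) says that the white noise realizes every distribution that independence and stationarity permit. Couplings that make two particular random measures equivalent appear in the theory of multiplicative chaos, see for instance \cite{SW}.

The proof of (a) alternates two kinds of steps, an idea taken from \cite[Th.~6.1]{Ts06}. There one selects a point and conditions on it. This fails here, since a piece of a nonatomic measure can encode the whole configuration. Instead we repeatedly redraw a configuration on small sets, keeping its distribution fixed. The redrawing uses a coupling of Marton \cite{Ma}, and this is where the absence of atoms enters. Part (b) follows from (a) and Kellerer's duality \cite{Ke}. Part (c) follows from (b) and a branching construction.

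\section{Random measure classes}

Let $T$ be a standard Borel space and $\A$ a countable algebra generating its $\si$-field. Sets of $\A$ are called \emph{elementary}. We fix finite partitions $\{T\}=\Pc_0,\Pc_1,\dots$ into elementary sets, called \emph{cells}. Each partition refines the previous one, and every elementary set is a union of cells of some level. A \emph{step function} takes nonnegative rational values and is constant on the cells of some level. There are countably many step functions, and they are dense in $L_1^+(\alpha)$ for every finite measure $\alpha$.

Measures on $T$ are finite and positive; they form a standard Borel space $\M$. We write $\|\cdot\|$ for the total variation norm, $\alpha\wedge\beta$ for the greatest common minorant, and $\alpha\sim\beta$ for equivalence (mutual absolute continuity). The mass of the part of $\alpha$ singular to $\beta$ is the decreasing limit
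\[
\sing(\alpha,\beta)=\lim_{c\to\infty}\|(\alpha-c\beta)^+\| \, .
\]
These operations, as well as the Lebesgue decomposition, are Borel, since they can be computed along the partitions $\Pc_l$. If $\alpha$ is nonatomic then
\begin{equation}\label{small}
\max_{I\in\Pc_l}\alpha(I)\to0 \quad\text{as } l\to\infty \, .
\end{equation}
For a sequence of measures we put $\bigvee_i\alpha_i=\sum_i2^{-i}\alpha_i/(1+\|\alpha_i\|)$. The class of this measure does not depend on the order of the terms.

A random variable is \emph{discrete} if it has countably many values. When we choose an elementary set or a step function, we take the first suitable one in a fixed list. Probability spaces are enlarged without notice, and couplings that share a marginal are glued along it.

The next two definitions are those of \cite[Sect.~8, 9]{Ts06}, specialized to measure classes.

\begin{definition}
The classes of two random measures $\mu,\nu$ are \emph{identically distributed}, in symbols $\mu\approx\nu$, if there is a coupling under which $\mu\sim\nu$ a.s.
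\end{definition}

\begin{definition}\label{indep}
The class of $\mu$ satisfies \emph{the independence condition} if for every partition of $T$ into elementary sets $E_1,\dots,E_n$ there are independent random measures $\la_1,\dots,\la_n$ on these sets such that $\mu\approx\la_1+\dots+\la_n$.
\end{definition}

We will use the following result.

\begin{theorem}\label{ts}
(Tsirelson \cite[Th.~8.2]{Ts06}) Let a Borel equivalence relation on a standard Borel space be given. Two probability measures have a coupling concentrated on this relation if and only if they agree on all invariant Borel sets.
\end{theorem}

\begin{example}\label{liouville}
Let $h$ be the Gaussian free field on the unit square with zero boundary values, and $\mu_h$ its Liouville measure with parameter $\gamma\in(0,2)$; see \cite{DS,RV}. Almost surely, $\mu_h$ is finite, nonatomic and singular, and gives no mass to a fixed line.

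Cut the square into dyadic squares $I$. By the Markov property, $h=\sum_Ih_I+\varphi$, where the $h_I$ are independent free fields and $\varphi$ is harmonic inside each $I$. Thus $\mu_h|_I=e^{\gamma\varphi}\mu_{h_I}$, and the independence condition holds.

If $h_1,h_2$ are independent copies of $h$, then $\mu_{h_1}$ and $\mu_{h_2}$ are mutually singular, because the first lives on a set of zero area and the mean of the second is absolutely continuous. Nevertheless, Corollary \ref{zeroone} will give
\[
\mu_h\approx\mu_{h_1}+\mu_{h_2} \, .
\]
\end{example}

Definition \ref{indep} treats each partition separately. The following lemma puts all partitions on one probability space. Multiplying by a positive random factor, we assume $\|\mu\|\le1$.

\begin{lemma}\label{config}
Let the class of $\mu$ satisfy the independence condition. Then there are random elements $X_E$ ($E\in\A$) of standard Borel spaces, and Borel maps $\la_E$ with values in measures on $E$ of mass at most $1$, such that

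(a) for disjoint $E,F$ the elements $X_E,X_F$ are independent, and $X_{E\cup F}$ and $(X_E,X_F)$ are functions of each other;

(b) $\la_T(X_T)$ has the same distribution as $\mu$;

(c) $\la_T(X_T)|_E\sim\la_E(X_E)$ a.s.\ for every $E\in\A$.
\end{lemma}

\begin{proof}
We regard cells of different levels as different, so that the cells form a tree. For $I\in\Pc_l$ let $\La_I$ be the distribution of the summand on $I$ given by Definition \ref{indep} for $\Pc_l$. For $l=0$ we take the distribution of $\mu$.

Let $\ell_J$ be independent and distributed $\La_J$, where $J$ runs over the children of $I$. Both $\sum_J\ell_J$ and a measure distributed $\La_I$ are $\approx\mu|_I$. Hence there is a Borel function $\varphi_I$ such that, for an independent uniform variable $U_I$, the measure $\ell_I=\varphi_I((\ell_J)_J,U_I)$ is distributed $\La_I$ and is equivalent to $\sum_J\ell_J$.

Start with independent $\ell_J$ on level $l$ and compute upwards, using independent variables $U_I$. The resulting distributions are consistent in $l$, so they define a family $(\ell_I,U_I)$ indexed by all cells.

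Mark one child of every cell. Let $X_I$ consist of the pairs $(\ell_J,U_J)$ at $I$ and its descendants, together with the variables $U_{I'}$ of those ancestors $I'$ from which the path along marked children passes through $I$. On each level the $X_I$ are independent, and each $X_I$ carries the same information as the $X_J$ of its children. For a union $E$ of cells of one level, let $X_E$ be the family of their $X_I$, and $\la_E$ the sum of their $\ell_I$, normalized if necessary.
\end{proof}

We call $X=X_T$ the \emph{configuration} and $X_E$ its fragment on $E$. Their distributions are denoted by $P$ and $P_E$. For any random element $Z$ distributed $P$ we write $\mu(Z)=\la_T(Z)$ and $\la_E(Z)=\la_E(Z_E)$.

\section{Two coupling lemmas}

The first lemma is a version of \cite[Lemma 3.7]{Ts06}. We prove it by greedy rejection sampling, as in \cite{HJMR}.

\begin{lemma}\label{selector}
Let $Y_1,Y_2,\dots$ be random elements of a standard Borel space, and $Q$ a probability measure on it. Assume that for every Borel set $B$ with $Q(B)>0$, almost surely some $Y_k$ belongs to $B$. Then there is a (randomized) index $N$ such that $Y_N$ is distributed $Q$.
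\end{lemma}

\begin{proof}
We inspect $Y_1,Y_2,\dots$ in turn. Let $H_k$ be the event that nothing is accepted before step $k$, and let $\kappa_k=\Pb(Y_k\in\cdot\,,H_k)$. Put $R_1=Q$. On $H_k$ we accept $Y_k$ with probability $\frac{\D(\kappa_k\wedge R_k)}{\D\kappa_k}(Y_k)$, and we put $R_{k+1}=(R_k-\kappa_k)^+$. Then $\Pb(H_k)=\|R_k\|$, and it is enough to show that $R=\lim R_k$ vanishes.

The distribution of $Y_k$ on $H_{k+1}$ is $(\kappa_k-R_k)^+$, which is singular to $R_{k+1}$ and hence to $R$. So there is a set $B$ carrying $R$ that contains no $Y_k$, almost surely on the event $\bigcap_kH_k$. This event has probability $\|R\|$, and $Q(B)\ge\|R\|$. Therefore $R=0$.
\end{proof}

The second lemma is a form of Marton's transportation inequality \cite{Ma}, the coupling counterpart of Talagrand's convex distance inequality \cite{Ta}. Note that the weights in (c) may depend on all of $Y$.

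\begin{lemma}\label{marton}
Let $Q,Q'$ be probability measures whose densities with respect to a product $P_1\times\dots\times P_n$ of probability measures are at most $b$. Let $Y$ be distributed $Q$. Using independent randomness, one can construct $Y'$ distributed $Q'$ and a random set $S\subset\{1,\dots,n\}$ such that

(a) $Y'_j=Y_j$ for $j\notin S$;

(b) the conditional distribution of $(Y'_j)_{j\in S}$ given $(Y,S)$ is absolutely continuous with respect to $\prod_{j\in S}P_j$;

(c) for all Borel functions $w_1,\dots,w_n\ge0$,
\[
\Ex\sum_{j\in S}w_j(Y)\le4\sqrt{\ln b}\;\Big(\Ex\sum_{j=1}^nw_j(Y)^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Assume that $Y'_1,\dots,Y'_{j-1}$ are constructed. Let $p_j$ be the conditional $P_j$-density of the $j$-th coordinate under $Q$, given the values $Y_1,\dots,Y_{j-1}$. Let $q_j$ be the same under $Q'$, given $Y'_1,\dots,Y'_{j-1}$. With probability $\min(1,q_j(Y_j)/p_j(Y_j))$ we put $Y'_j=Y_j$. Otherwise we put $j$ into $S$ and draw $Y'_j$ from the density proportional to $(q_j-p_j)^+$.

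Given the first $j-1$ coordinates of both sequences, $Y_j$ has density $p_j$, and therefore $Y'_j$ has density $q_j$. Thus $Y'$ is distributed $Q'$. Items (a) and (b) are clear.

Let $\pi_j=\Pb(j\in S\mid Y)$. We use Jensen's inequality, the bound $(1-u)^+\le2|1-\sqrt u|$, and the inequality $\int(\sqrt p-1)^2\le\int p\ln p$ for probability densities. They give
\begin{align*}
\Ex\pi_j^2&\le\Ex\!\int\big((1-q_j/p_j)^+\big)^2p_j\,\D P_j
\le4\,\Ex\!\int(\sqrt{p_j}-\sqrt{q_j})^2\,\D P_j\\
&\le8\,\Ex\!\int(p_j\ln p_j+q_j\ln q_j)\,\D P_j \, .
\end{align*}
By the chain rule, the sum of the right-hand sides over $j$ is $8$ times the sum of the relative entropies of $Q$ and $Q'$. This is at most $16\ln b$. The left-hand side of (c) equals $\Ex\sum_jw_j(Y)\pi_j$, so (c) follows from the Cauchy--Schwarz inequality.
\end{proof}

Both constructions are explicit in terms of Radon--Nikodym derivatives, which have jointly measurable versions. So both lemmas may be applied conditionally, given any random element of a standard Borel space.

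\section{Infinite samples}

\begin{definition}
A \emph{cover} of a random measure $\mu$ is a sequence of random measures $\rho_1,\rho_2,\dots$, defined on one probability space with $\mu$, such that $\mu\sim\bigvee_t\rho_t$ a.s.
\end{definition}

\begin{theorem}\label{main}
Let $\mu$ be a nonatomic random measure whose class satisfies the independence condition, and let $(\rho_t)$ be a cover of $\mu$. Then
\[
\mu\approx\bigvee_{t,n}\rho_{t,n} \, ,
\]
where the $\rho_{t,n}$ ($t,n=1,2,\dots$) are independent and each $\rho_{t,n}$ is distributed like $\rho_t$.
\end{theorem}

The proof is given after four claims. We assume that $\mu$ and all $\rho_t$ have mass at most $1$, and we glue the cover to the configuration $X$ of Lemma \ref{config}, so that $\mu=\mu(X)$.

We take independent pairs $(X^i,\rho^i)$, $i=1,2,\dots$, called \emph{sources}. Each source has a nonrandom \emph{type} $t$ and is distributed like $(X,\rho_t)$. Every type occurs infinitely often. Put
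\[
L=\bigvee_i\rho^i \, .
\]
Our task is to construct a random measure that is equivalent to $L$ and has the same distribution as $\mu$.

A \emph{patchwork} is a random configuration $Z$, distributed $P$, of the following form. There is a random partition of $T$ into finitely many elementary sets $E$, each with a random index $i(E)$, such that $Z_E=X^{i(E)}_E$ for each of them. The partition together with the indices is the \emph{pattern} of $Z$. It is a discrete random variable, and it may depend on the sources in any way.

\begin{claim}\label{fresh}
(a) Let $Z$ be a patchwork, $\xi$ a discrete random variable, and $J$ an elementary set determined by $\xi$. Given $(\xi,Z_{J^c})$, the conditional distributions of $Z_J$ and of each $X^i_J$ are a.s.\ absolutely continuous with respect to $P_J$.

(b) Let a random element $V$ be, on each event of some countable partition, a Borel function of finitely many sources. Then almost all conditional distributions given $V$ have the following property: whenever $\Pb((X,\rho_t)\in B)>0$, almost surely some source of type $t$ belongs to $B$.
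\end{claim}

\begin{proof}
Let $U,W$ be independent and let $H$ be an event. The joint distribution of $(U,W)$ on $H$ is dominated by the product distribution. Therefore, given $H$ and a function of $U$, the conditional distribution of $W$ is absolutely continuous with respect to the unconditional one. This conclusion is preserved under countable mixtures.

For (a), let $H$ fix the values of $\xi$ and of the pattern. Take $U=(X^k_{J^c})_k$, and let $W$ be $X^i_J$ or the fragment on $J$ prescribed by the pattern.

For (b), let $H$ be an event of the partition. Let $U$ be the finitely many sources involved, and $W$ all the others. Infinitely many independent trials hit $B$ a.s., and the same holds under any absolutely continuous distribution.
\end{proof}

Let $Z$ be a patchwork, $J$ a random elementary set, and $\eps>0$. By \ref{config}(c) we can choose a random step function $g$ with
\begin{equation}\label{record}
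\big\|\mu(Z)|_{J^c}-g\,\la_{J^c}(Z)\big\|\le\eps \, .
\end{equation}
Let $\xi$ be any discrete random variable that determines $J$ and $g$. We call $Z'$ a \emph{redrawing} of $Z$ on $J$ if $Z'_{J^c}=Z_{J^c}$ and the pair $(\xi,Z')$ is distributed like $(\xi,Z)$. To obtain a redrawing, it is enough to give $Z'_J$ the same conditional distribution as $Z_J$, given $(\xi,Z_{J^c})$.

We denote by $a(Z)$ the part of $\mu(Z)$ that is absolutely continuous with respect to $L$.

\begin{claim}\label{redraw}
A redrawing satisfies $\|(\mu(Z')-\mu(Z))|_{J^c}\|\le2\eps$. If in addition $a(Z)(J)\le\eps$, then
\begin{equation}\label{mono}
\big\|\big(a(Z)-a(Z')\big)^+\big\|\le3\eps \, .
\end{equation}
\end{claim}

\begin{proof}
Inequality \eqref{record} is an almost sure property of the pair $(\xi,Z)$, so it also holds for $(\xi,Z')$. Since $\la_{J^c}(Z')=\la_{J^c}(Z)$, the first statement follows.

Since $a(Z)\le\mu(Z)$, we get $\|(a(Z)-\mu(Z'))^+\|\le\eps+2\eps$. Since $a(Z)\ll L$, we may replace $\mu(Z')$ by $a(Z')$ here.
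\end{proof}

The next claim removes from $\mu(Z)$ what is not in $L$. The claim after it brings in what is missing.

\begin{claim}\label{stepA}
For every patchwork $Z$ and every $\eps>0$ there is a patchwork $Z'$ that satisfies \eqref{mono} and
\[
\Ex\sing(\mu(Z'),L)\le6\eps \, .
\]
\end{claim}

\begin{proof}
The measures $a(Z)$ and $\mu(Z)-a(Z)$ are mutually singular. We choose $J$ such that the first has mass at most $\eps$ on $J$, and the second has mass at most $\eps$ on $J^c$. We take $g$ as in \eqref{record}.

Using new randomness, attach to $Z$ measures $\tilde\rho_1,\tilde\rho_2,\dots$ such that $(Z,(\tilde\rho_t)_t)$ is distributed like $(X,(\rho_t)_t)$. As the constants $r$ and $c$ tend to infinity, the sets $\{\D\tilde\rho_t/\D\mu(Z)\ge1/c\}$, $t\le r$, exhaust $\mu(Z)$. We approximate them by elementary sets. This gives constants $r,c$ and a random partition of $J$ into elementary sets $E_1,\dots,E_r$ such that
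\[
\Ex\sum_{t\le r}\big\|\big(\mu(Z)|_{E_t}-c\tilde\rho_t\big)^+\big\|\le\eps \, .
\]
Let $\eps'=\eps/(cr)$, and choose step functions $g_t$ with
\begin{equation}\label{cert}
\big\|\tilde\rho_t|_{E_t}-g_t\la_{E_t}(Z)\big\|\le\eps' \, .
\end{equation}
Then
\begin{equation}\label{mean}
\Ex\sum_{t\le r}\big\|\big(\mu(Z)|_{E_t}-c\,g_t\la_{E_t}(Z)\big)^+\big\|\le2\eps \, .
\end{equation}
Let $\xi=(J,g,(E_t,g_t)_{t\le r})$. The left-hand side of \eqref{mean} depends only on the distribution of $(\xi,Z)$.

We now redraw the fragments on $E_1,\dots,E_r$ one after another. At step $t$ we condition on $V$, which consists of $\xi$ and the current configuration outside $E=E_t$. Let $Q$ be the conditional distribution of the current fragment on $E$. By \ref{fresh}(a), $Q\ll P_E$.

For the given values of $E$ and $g_t$, put
\[
h(x)=\Pb\big(\,\|\rho_t|_E-g_t\la_E(x)\|\le\eps'\;\big|\;X_E=x\,\big) \, .
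\]
There are only countably many such values, so \eqref{cert} shows that $h(Z_E)>0$ a.s. Thus $Q$ is concentrated on $\{h>0\}$.

Call a source $k$ of type $t$ \emph{suitable} if $\|\rho^k|_E-g_t\la_E(X^k)\|\le\eps'$. If $Q(B)>0$ then $\int_Bh\,\D P_E>0$. By \ref{fresh}(b), almost surely some suitable source has $X^k_E\in B$. We apply Lemma \ref{selector} to the fragments $X^k_E$, replacing those of the other sources by a dummy point. It selects a suitable source $k_t$ such that $X^{k_t}_E$ has conditional distribution $Q$. This is the new fragment on $E$. The new configuration is a patchwork, and its joint distribution with $\xi$ is unchanged.

After $r$ steps we have a patchwork $Z'$ which is a redrawing of $Z$ on $J$. Claim \ref{redraw} gives \eqref{mono}, and also $\sing(\mu(Z')|_{J^c},L)\le3\eps$. Inequality \eqref{mean} holds for $Z'$, and the sources $k_t$ are suitable. Hence
\[
\Ex\sing(\mu(Z')|_J,L)\le\Ex\sum_{t\le r}\big\|\big(\mu(Z')|_{E_t}-c\rho^{k_t}\big)^+\big\|\le2\eps+rc\eps'=3\eps \, . \qedhere
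\]
\end{proof}

\begin{claim}\label{stepB}
For every patchwork $Z$, every $i$ and every $\eps>0$ there is a patchwork $Z'$ that satisfies \eqref{mono} and
\[
\Ex\sing(\rho^i,\mu(Z'))\le2\eps \, .
\]
\end{claim}

\begin{proof}
Choose $J$ such that $\mu(Z)(J)\le\eps$ and $\sing(\rho^i|_{J^c},\mu(Z))\le\eps$. Take $g$ as in \eqref{record}.

By \ref{fresh}(a), $X^i_J$ and $Z_J$ have conditional densities with respect to $P_J$, given $(J,g,Z_{J^c})$. Let $\xi$ consist of $J$, $g$ and the integer parts of the values of these two densities at $X^i_J$ and $Z_J$ respectively. Let $V=(\xi,Z_{J^c})$. Given $V$, both conditional densities are bounded by a finite number $b=b(V)$.

Fix a level $l$. If $J$ is a union of cells of level $l$, we apply Lemma \ref{marton} conditionally on $V$. The coordinates are the fragments on these cells, $Y=X^i_J$, and $Q'$ is the conditional distribution of $Z_J$. Let $S_l\subset J$ be the union of the cells whose indices belong to the set $S$ of that lemma. If $J$ is not such a union, we put $S_l=J$ and draw $Y'$ from $Q'$ using new randomness.

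Write $\la=\la_J(X^i)$; given $V$, this is a function of $Y$. Using the weights $\la(I)$ in \ref{marton}(c) we get, for all $l$ large enough,
\[
\Ex\big(\la(S_l)\mid V\big)\le4\sqrt{\ln b}\;\Big(\Ex\big(\max_{I\in\Pc_l}\la(I)\mid V\big)\Big)^{1/2}.
\]
The right-hand side tends to $0$ by \eqref{small}, since $\la$ is nonatomic. By dominated convergence, $\Ex\la(S_l)\to0$. Since $\rho^i|_J\ll\la$, also $\Ex\rho^i(S_l)\to0$. We fix $l$ such that $\Ex\rho^i(S_l)\le\eps$, and write $S=S_l$.

Given $(V,Y,S)$, the conditional distribution of $Y'_S$ is absolutely continuous with respect to $P_S$. By \ref{fresh}(b) and Lemma \ref{selector}, we can select a source $k$ such that $X^k_S$ has this conditional distribution. Let $Z'$ be equal to $Z$ on $J^c$, to $X^i$ on $J\setminus S$, and to $X^k$ on $S$. Then $Z'$ is a patchwork and a redrawing of $Z$ on $J$, so \eqref{mono} holds.

By \ref{config}(c), on $J\setminus S$ we have $\rho^i\ll\mu(X^i)\sim\mu(Z')$, and on $J^c$ we have $\mu(Z')\sim\mu(Z)$. Therefore $\sing(\rho^i,\mu(Z'))\le\eps+\rho^i(S)$.
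\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Start with $Z_0=X^1$. We obtain $Z_{n+1}$ from $Z_n$ with some $\eps=\eps_n\le2^{-n}$. For even $n$ we use Claim \ref{stepA}. For odd $n$ we use Claim \ref{stepB} with $i=i_n$, where every index occurs infinitely often among the $i_n$. Write $a_n=a(Z_n)$.

The numbers $\eps_n$ are chosen as we go. For odd $n$ we have $\Ex\sing(\rho^{i_n},a_{n+1})\le2\eps_n$, because $\rho^{i_n}\ll L$. So there is a constant $c_n\ge1$ with
\[
\Ex\big\|(\rho^{i_n}-c_na_{n+1})^+\big\|\le3\eps_n \, .
\]
We require $\eps_m\le2^{-m}/c_n$ for all $m>n$. Each $\eps_m$ is subject to only finitely many such requirements.

By \eqref{mono}, $\sum_n\|(a_n-a_{n+1})^+\|<\infty$. Since $\|a_n\|\le1$, it follows that $\sum_n\|a_{n+1}-a_n\|<\infty$. So $a_n$ converges in norm to a random measure $a\ll L$.

For even $n$ we have $\Ex\|\mu(Z_{n+1})-a_{n+1}\|\le6\eps_n$, and $\mu(Z_{n+1})$ has the same distribution as $\mu$. Hence $a$ has the same distribution as $\mu$.

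For odd $n$,
\[
\Ex\sing(\rho^{i_n},a)\le\Ex\big\|(\rho^{i_n}-c_na)^+\big\|\le3\eps_n+3c_n\sum_{m>n}\eps_m\le6\cdot2^{-n}.
\]
Thus $\rho^i\ll a$ a.s.\ for every $i$. We conclude that $a\sim L$.
\end{proof}

\begin{corollary}\label{zeroone}
Let $\mu$ be as in Theorem \ref{main}, and let $\mu_1,\mu_2,\dots$ be independent copies of $\mu$. Then

(a) $\mu\approx\bigvee_n\mu_n\approx\mu_1+\mu_2$;

(b) every universally measurable subset of $\M$ that is invariant under $\sim$ contains $\mu$ with probability $0$ or $1$;

(c) conditioning $\mu$ on any event of positive probability does not change the distribution of its class.
\end{corollary}

\begin{proof}
The first relation in (a) is Theorem \ref{main} for the cover $(\mu,0,0,\dots)$. Applying it to the odd and the even terms separately gives the second. Item (b) follows from (a) and the Hewitt--Savage law. Item (c) follows from (b) and Theorem \ref{ts}.
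\end{proof}

\section{Polar sets}

A countable set with independent fragments is recognized by the Borel sets that it hits \cite[Th.~6.1]{Ts06}. For nonatomic classes, the test objects are sets of measures.

\begin{definition}
A measure $\alpha$ \emph{meets} a Borel set $\B\subset\M$ if $\alpha\wedge\beta\ne0$ for some $\beta\in\B$. The set $\B$ is \emph{polar} for a random measure $\mu$ if, almost surely, $\mu$ does not meet $\B$.
\end{definition}

The set of all $\alpha$ that meet $\B$ is analytic and invariant under $\sim$. So, in the setting of Corollary \ref{zeroone}, a set is either polar or met a.s. Note also that $\bigvee_i\alpha_i$ meets $\B$ if and only if some $\alpha_i$ does.

\begin{theorem}\label{polar}
Let $\mu,\nu$ be nonatomic random measures whose classes satisfy the independence condition. The following conditions are equivalent:

(a) every set polar for $\nu$ is polar for $\mu$;

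(b) $\mu\ll\nu$ a.s.\ under some coupling;

(c) $\nu\approx\mu+\nu$, the two summands being independent.

\noindent Consequently, $\mu\approx\nu$ if and only if $\mu$ and $\nu$ have the same polar sets.
\end{theorem}

We need one consequence of Kellerer's duality theorem (\cite{Ke}; see \cite[Th.~3.4]{Ts06} and the comments after it). Suppose that a Borel set $R\subset\M\times\M$ is negligible for every coupling of two given distributions. Then $R\subset(N_1\times\M)\cup(\M\times N_2)$ for some Borel sets $N_1,N_2$, negligible for the first and the second distribution respectively.

\begin{proof}
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate. The last statement follows by using (c) in both directions. It remains to derive (c) from (a).

Consider all joint distributions of $\mu,\nu_1,\nu_2,\dots$ in which each $\nu_t$ is a copy of $\nu$. We assume $\|\mu\|\le1$. The infimum of $\Ex\sing(\mu,\bigvee_t\nu_t)$ over these distributions is attained: glue a minimizing sequence along $\mu$ and use all the resulting copies of $\nu$. Take a minimizer, and let $\kappa$ be the part of $\mu$ singular to $\bigvee_t\nu_t$.

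Under every coupling of $\kappa$ and $\nu$ we have $\kappa\wedge\nu=0$ a.s. Indeed, otherwise we could glue on one more copy of $\nu$ and decrease the expectation. By Kellerer's theorem there are Borel sets $N_1,N_2$, negligible for $\kappa$ and $\nu$ respectively, such that $\alpha\wedge\beta=0$ whenever $\alpha\notin N_1$ and $\beta\notin N_2$.

Thus $\M\setminus N_1$ is polar for $\nu$, and by (a) it is polar for $\mu$. But $\kappa\in\M\setminus N_1$ a.s., and $\kappa\le\mu$. Hence $\kappa=0$ a.s.

It follows that the measures $\rho_t=\mu\wedge\nu_t$ are a cover of $\mu$. Each $\rho_t$ is dominated by a copy of $\nu$. Gluing these couplings along $\nu$, we get a cover of $\nu$ that consists of $\nu$ itself and a copy of each $\rho_t$. We apply Theorem \ref{main} to this cover, then to the cover $(\rho_t)$ of $\mu$, and use Corollary \ref{zeroone}(a). With independent terms throughout,
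\[
\nu\approx\bigvee_{t,n}\rho_{t,n}+\bigvee_n\nu'_n\approx\mu+\nu \, ,
\]
where the $\nu'_n$ are copies of $\nu$.
\end{proof}

\section{The white noise}

In this section $T=\R^d$. A \emph{box} is a product of intervals, bounded or not. The independence condition is required for all finite partitions into boxes. The preceding sections apply with the algebra generated by rational boxes. We denote by $\si_x$ the shift by $x$, and call the class of $\mu$ \emph{stationary} if $\si_x\mu\approx\mu$ for all $x$.

A stationary class gives no mass to a fixed hyperplane, since only countably many of its parallel translates can be charged with positive probability.

\begin{definition}
Let $W$ be the white noise on $\R^d$. A random measure $\nu=\nu(W)$ defines a \emph{stationary local class over the white noise} if

(a) $\nu(\si_xW)\sim\si_x\nu(W)$ a.s., for each $x\in\R^d$;

(b) for each box $G$, the measure $\nu|_G$ is a.s.\ equivalent to a measure that is a function of $W|_G$.
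\end{definition}

\begin{theorem}\label{white}
Let $\mu$ be a nonatomic random measure on $\R^d$. Its class is stationary and satisfies the independence condition if and only if $\mu\approx\nu$ for some $\nu$ that defines a stationary local class over the white noise.
\end{theorem}

The `if' part is clear. For the `only if' part we assume $\|\mu\|\le1$. We will imitate $\mu$ by branching constructions in which every cube passes only finitely many possible messages to its subcubes. Starting such a construction at all scales, with all possible messages, makes the resulting class local.

\smallskip\noindent\textsc{stations}\smallskip

The cubes must be placed in a way that commutes with shifts. For $a>0$ let $W_a(x)=W(x+[-a,a]^d)$, a continuous Gaussian field. Let $\Pi_\de$ be the set of all strict local minimizers of the fields $W_a$, for rational $a\le\de$. Its points are called \emph{stations}.

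The set $\Pi_\de$ is countable and commutes with shifts. For an open box $G$, we can enumerate $\Pi_\de\cap G$ by means of minimizers on closed rational boxes. This uses only the noise within distance $\de$ of $G$. (Distances are taken in the maximum norm.)

The set $\Pi_\de$ is a.s.\ dense. Indeed, the minimizer of $W_a$ on $[-2a,2a]^d$ is a.s.\ unique \cite[Lemma 2.6]{KP}. It is an interior point with positive probability, since $W_a(0)$ is independent of the boundary values. By scaling, this probability does not depend on $a$. For small $a$, a given box contains arbitrarily many independent trials.

\smallskip\noindent\textsc{one level}\smallskip

Fix $k\ge1$ and put $\eps_n=2^{-k}2^{-(d+1)n}$. By induction on $n$ we choose numbers $\de_n,r_n>0$, a finite set $F_n$ of step functions, and a finite Borel partition $\Cc_n$ of $\M$. We start with $\de_0=r_0=1$, $F_0=\{1\}$ and the trivial partition.

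Let $\La_n$ be the distribution of $\mu|_{(0,r_n)^d}$. A \emph{state} of level $n$ is a pair $s=(f,C)$ with $f\in F_n$, $C\in\Cc_n$ and $\La_n(C)>0$. In state $s$ we consider a measure $\la$ distributed $\La_n(\cdot\mid C)$, and its multiple $f\la$. We put $m(s)=\Ex\|f\la\|$. Level $n+1$ is chosen in four steps.

\emph{(1) Positions.} Let $\de=\de_{n+1}$ be small, and let $r_{n+1}=r_n/2-5\de>0$. Divide $(0,r_n)^d$ into the $2^d$ cubes $v_j+(0,r_n/2)^d$. Let $z_j$ be the first station of $\Pi_\de$ in $v_j+(\de,2\de)^d$. It depends only on the noise in $v_j+(0,3\de)^d$. Put
\[
y_j=z_j+(2\de,\dots,2\de),\qquad I_j=y_j+(0,r_{n+1})^d\subset v_j+(3\de,r_n/2-\de)^d,
\]
and $y=(y_j)_j$. The cubes $I_j$ are the \emph{children}.

The part of $(0,r_n)^d$ outside the children lies within $4\de$ of finitely many hyperplanes, which do not depend on $\de$. We take $\de$ so small that, in every state of level $n$, this neighborhood has expected $f\la$-mass at most $\eps_n$.

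\emph{(2) Fragments.} Let $\la$ be distributed $\La_n$ and independent of $y$. We can couple it with measures $\la_j$, distributed $\La_{n+1}$ and independent of each other and of $y$, so that
\begin{equation}\label{children}
\la|_{I_j}\sim\si_{y_j}\la_j\quad\text{for all } j \, .
\end{equation}
Indeed, for each fixed $y$ this is possible by the independence condition and stationarity. By Fubini's theorem, the pairs $(y,\la|_{\bigcup_j I_j})$ and $(y,\sum_j\si_{y_j}\la_j)$ then give equal probabilities to all Borel sets invariant under equivalence of the second coordinate. Theorem \ref{ts} provides the coupling. In a state $(f,C)$ we use this coupling conditioned on $\la\in C$; the distribution of $y$ is not affected.

\emph{(3) Densities.} We choose the finite set $F_{n+1}$ and random $f_j\in F_{n+1}$ such that, in every state of level $n$,
\begin{equation}\label{error}
\Ex\Big\|f\la-\sum_j\si_{y_j}(f_j\la_j)\Big\|\le2\eps_n \, .
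\end{equation}
To do so, approximate the densities given by \eqref{children} by step functions, and replace by $0$ those outside a large finite set.

\emph{(4) States.} Given $y$ and $(f_j)_j$, the family $(\la_j)_j$ has a density with respect to the product of copies of $\La_{n+1}$, because we have conditioned only on $y$ and on discrete variables. Let $C_j\in\Cc_{n+1}$ be the set containing $\la_j$, and let $s_j=(f_j,C_j)$. By martingale convergence we can take $\Cc_{n+1}$ so fine that the following holds in every state of level $n$:
\begin{equation}\label{product}
\begin{gathered}
\text{the conditional distribution of $(\la_j)_j$ given $y$ and $(s_j)_j$ differs from}\\
\text{$\textstyle\prod_j\La_{n+1}(\cdot\mid C_j)$ by at most $\eps_n$ in expected total variation.}
\end{gathered}
\end{equation}
Refining further, we ensure that $\|f\la\|$ differs from $m(s)$ by at most $\eps_{n+1}$ for every state $s=(f,C)$ of level $n+1$ and \mbox{$\La_{n+1}$-almost} all $\la\in C$.

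\smallskip\noindent\textsc{the branching construction}\smallskip

A \emph{node} of level $n$ is a cube $x+(0,r_n)^d$ together with a state $s$ of level $n$. A node produces $2^d$ nodes of level $n+1$, using only the noise in its cube, shifted by $-x$. It finds the positions $y$ as in (1). It extracts a uniform variable from the noise in $(r_n-\de_{n+1},r_n)^d$. With this variable it draws the states $(s_j)_j$ from their conditional distribution given $y$, in state $s$.

The children are disjoint from each other and from all the regions just inspected. So they carry independent white noises, and the construction can be iterated. Let $w$ run over the descendants of level $m$, with corners $x_w$ and states $s_w=(f_w,C_w)$. Let $\nu_m$ be the measure that has an atom of mass $m(s_w)$ at each $x_w$.

\begin{lemma}\label{branch}
Almost surely, $\nu_m$ converges weakly to a nonatomic measure, called the measure of the node. On an enlarged probability space there are measures $\la_w$ with the following properties.

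(a) Given the positions and states down to level $m$, the $\la_w$ of level $m$ are independent and distributed $\La_m(\cdot\mid C_w)$.

(b) Almost surely, for all large $m$, the measure of the node is absolutely continuous with respect to $\sum_w\si_{x_w}\la_w$, the sum being taken over level $m$.

(c) For a node of level $0$, with corner $x$ and attached measure $\la$, the measure of the node differs from $\si_x\la$ in norm by at most $2^{-k/2}$, with probability at least $1-6\cdot2^{-k/2}$.
\end{lemma}

\begin{proof}
We generate the positions and states in another way, together with the measures $\la_w$. Attach to the initial node a measure distributed according to its state.

Assume that (a) holds on level $m$. Independently for each $w$ of this level, draw $y$. Then draw provisional measures $\la_j$ and states $s_j$ from their conditional distribution given $(y,\la_w)$, as in (2)--(4). By (a), the new positions and states have the same conditional distribution as in the branching construction.

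Next, conditionally on these positions and states, replace the provisional family $(\la_j)_j$ by a family distributed $\prod_j\La_{m+1}(\cdot\mid C_j)$, using a maximal coupling. This gives (a) on level $m+1$. By \eqref{product}, the replacement changes the family with probability at most $\eps_m$.

There are at most $2^{dm}$ nodes on level $m$, and $\sum_m2^{dm}\eps_m=2\cdot2^{-k}$. So almost surely only finitely many changes occur, and with probability at least $1-2\cdot2^{-k}$ there are none. The sum of the norms in \eqref{error}, over all nodes of all levels, has expectation at most $4\cdot2^{-k}$. Hence the measures
\[
\eta_m=\sum_w\si_{x_w}(f_w\la_w)
\]
converge in norm a.s.

By \eqref{children}, the limit satisfies (b) for every $m$ after the last change. In particular it is nonatomic. By Markov's inequality it satisfies (c).

Finally, the masses of $\eta_m$ and $\nu_m$ in each closed cube of level $m$ differ by at most $\eps_m$. Since $2^{dm}\eps_m\to0$ and $r_m\to0$, the measures $\nu_m$ converge weakly to the same limit.
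\end{proof}

The measure of a node is a Borel function of its state and of the noise in its cube. It is the sum of the measures of its children.

\begin{proof}[Proof of Theorem \textup{\ref{white}}]
For every $k$, every level $n$, every state of that level and every station $z\in\Pi_{\de_n}$, consider the node with the cube $z+(2\de_n,2\de_n+r_n)^d$. Let $\nu$ be the join $\bigvee$ of the measures of these countably many nodes.

These measures are well defined. Indeed, $\Pi_{\de_n}$ can be enumerated by random points $z$, each found in a box of side less than $\de_n$ from the noise within distance $\de_n$ of that box. The cube of $z$ is disjoint from this neighborhood. So it carries a white noise independent of $z$.

The measure $\nu$ is nonatomic. Its class commutes with shifts, since the whole family of nodes does. The children of a node of the family belong to the family, and $\de_n+r_n\to0$.

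Let $G$ be an open box. Splitting each node into its descendants, we see that $\nu|_G$ is equivalent to the join over those nodes for which both the cube and the closed $\de_n$-neighborhood of the station lie in $G$. That join can be formed from $W|_G$. The boundary of $G$ has no mass. Thus $\nu$ defines a stationary local class over the white noise, and in particular it satisfies the independence condition.

By Theorem \ref{polar}, it remains to show that $\mu$ and $\nu$ have the same polar sets.

Let $\B$ be polar for $\mu$. By stationarity, $\B$ is polar for $\si_x\la$ whenever $x$ is fixed and $\la$ is distributed $\La_m$. By \ref{branch}(a) it is polar for each $\si_{x_w}\la_w$. By \ref{branch}(b) it is polar for the measure of each node, and therefore for $\nu$.

Conversely, let $\B$ not be polar for $\mu$. Then it is not polar for $\mu|_G$, for some cube $G$ of side $1/2$. Choose a station $z\in\Pi_1$ as above, in a small box placed so that $z+(2,3)^d$ always contains $G$. Let $x=z+(2,\dots,2)$, and let $\la$ be distributed $\La_0$ and independent of $x$.

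By stationarity, $\si_x\la$ meets $\B$ with positive probability. Hence there is $c>0$ such that, with probability at least $c$, some $\beta\in\B$ satisfies $\|\beta\wedge\si_x\la\|>c$. The number $c$ does not depend on $k$. Take $k$ with $6\cdot2^{-k/2}<c$. By \ref{branch}(c), the measure of the node of level $0$ at $z$ meets $\B$ with positive probability. So $\B$ is not polar for $\nu$.
\end{proof}

\section{Examples}

The Liouville measure was treated in Example \ref{liouville}.

\begin{example}
Let $B$ be a Brownian motion on $\R$. For $s\in\R$ let $\rho_s$ be the Stieltjes measure of the increasing function $t\mapsto-\min_{[s,t]}B$ on $[s,s+1]$. Put $\mu=\bigvee_{s\in\Q}\rho_s$. Running minima of this kind underlie Warren's noise of stickiness; see \cite[Sect.~2f]{Ts04}.

If $s<s'$ then $\rho_s\le\rho_{s'}$ on $(s',\infty)$. So the class of $\mu$ on an open interval is determined by the increments of $B$ there, and the independence condition holds. By L\'evy's theorem, $\rho_s$ is distributed like the local time at zero of a Brownian motion started from zero at time $s$.

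By Theorem \ref{main}, the class generated by the running minima of \emph{one} Brownian path is distributed like the class generated by the local times of infinitely many \emph{independent} paths, infinitely many of them starting at each rational time.
\end{example}

\begin{example}\label{web}
Let coalescing Brownian motions start from all points $q\in\Q^2$ of space-time; this is the skeleton of the Brownian web \cite{FINR}. Let $\rho_q$ be the measure on the graph of the trajectory from $q=(s,x)$ whose projection to the time axis is $e^{s-t}\,\D t$ on $(s,\infty)$. Put $\mu=\bigvee_q\rho_q$. This measure is nonatomic and gives no mass to fixed horizontal or vertical lines.

For an open rectangle $G$, consider the trajectories that start at rational points of $G$, stopped on leaving $G$. For disjoint rectangles these families are independent; see \cite{EF}. At a rational time when a trajectory is in $G$, the trajectories from nearby rational points coalesce with it arbitrarily soon. Hence the stopped trajectories generate the class of $\mu|_G$, and the independence condition holds.

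Each single trajectory is a Brownian motion. We apply Theorem \ref{main} to the cover $(\rho_q)$. It couples the web with \emph{independent} Brownian motions, infinitely many from each $q$, so that the two families generate the same measure class. In particular, each of the independent paths lies on the skeleton of the web at almost all times, and each trajectory of the skeleton lies on the independent paths at almost all times.
\end{example}

\begin{example}\label{pivotal}
The four-arm points of critical percolation are among the motivating examples of \cite{Ts06}. They form an uncountable set of dimension $3/4$, so they belong to the present setting.

Let $A$ be an annulus bounded by two squares. Consider the sites inside the inner square from which four alternating arms reach the outer square. Garban, Pete and Schramm \cite[Th.~1.1]{GPS} prove, for site percolation on the triangular lattice, that the normalized counting measure of these sites converges, jointly with the percolation, to a measure $\mu^A$ that is a function of the scaling limit. By the first and second moment estimates of that paper, $\mu^A$ is nonatomic and gives no mass to a fixed line.

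Two facts pass from the lattice to the limit. First, measures attached to annuli lying in disjoint open rectangles are independent. Second, if the inner and outer squares of $A'$ lie in those of $A$, then $\mu^A\le\mu^{A'}$ inside the inner square of $A'$.

Let $\mu=\bigvee_A\mu^A$, the join over all rational annuli. By the second fact, the class of $\mu$ on an open rectangle is generated by the annuli lying in that rectangle, and irrational annuli add nothing. Hence the class satisfies the independence condition and is stationary.

By Corollary \ref{zeroone}, conditioning on a crossing event does not change the distribution of this class, and the class is distributed like the one generated by two independent percolations. By Theorem \ref{white}, it is distributed like a stationary local class over the planar white noise.
\end{example}

\section{Final remarks}

\begin{remark}
The absence of atoms is used in Claim \ref{stepB}, and it cannot simply be dropped. A Poisson process of finite intensity satisfies the independence condition, but its class is not an infinite sample. Purely atomic classes are the subject of \cite{Ts06}. We have not treated the joint distribution of the atomic and nonatomic parts of a class that has both.
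\end{remark}

\begin{counterexample}
Without the independence condition, polar sets do not determine the distribution. The following is a nonatomic version of the shifted rational numbers of \cite[Remark 9.2]{Ts06}.

Let $\kappa\ne0$ be a nonatomic singular measure on $(0,1)$, and let $U_1,U_2,\dots$ be independent standard normal variables. Put
\[
\mu=\bigvee_{q\in\Q}\si_{q+U_1}\kappa \, ,\qquad\nu=\bigvee_n\si_{U_n}\kappa \, .
\]
For either measure, $\B$ is polar if and only if $\si_u\kappa$ fails to meet $\B$ for almost all $u$.

We have $\si_1\mu\sim\mu$ always. On the other hand, $\si_{1+U_1}\kappa$ is a.s.\ singular to $\nu$. Indeed, it lives on a Lebesgue null set outside $(U_1,U_1+1)$, and the terms of $\nu$ with $n>1$ are independent of it and have absolutely continuous means. Thus $\si_1\nu\not\sim\nu$ a.s., and $\mu\not\approx\nu$.
\end{counterexample}

\begin{remark}
Theorem \ref{white} describes the stationary local nonatomic classes over the white noise up to equality in distribution. It does not classify them as functions of the noise. For countable sets, the difference between these two questions is exhibited in \cite{VW}.
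\end{remark}

\end{document}
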